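\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{main}}
\newtheorem*{introcor}{Corollary~\ref{allr}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{Ques}[equation]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbin{\Box}}
\newcommand{\C}{\vec{\mathsf C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Many arc-disjoint hamiltonian cycles]{Many arc-disjoint hamiltonian cycles in\\ Cartesian products of directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $r \ge 6000$, then every Cartesian product of $r$~directed cycles (of arbitrary lengths, each at least two) has $r - 13$ pairwise arc-disjoint hamiltonian cycles. For every~$r$, there are at least $r - 1500$. Since there cannot be more than~$r$, this is optimal up to the additive constant. In particular, the number of arc-disjoint hamiltonian paths tends to infinity with~$r$, which answers a question of I.\,Darijani, B.\,Miraftab, and D.\,W.\,Morris.
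\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cartesian product of $r$~directed cycles has two arc-disjoint hamiltonian paths whenever $r \ge 2$. This was proved by Darijani, Miraftab, and Morris~\cite{DMM} for $r \ne 3$, and by Park~\cite{ParkPaths} for $r = 3$. Question~1.2 of~\cite{DMM} asks whether ``two'' can be replaced by a function of~$r$ that tends to infinity. As far as we know, no bound larger than two was known to hold for all choices of the lengths. We show that the truth is within a constant of~$r$, even if the paths are required to be cycles:

\begin{introthm}
If $C_1, \ldots, C_r$ are directed cycles \textup(of length $\ge 2$\textup), and $r \ge 6000$, then $C_1 \cp \cdots \cp C_r$ has $r - 13$ pairwise arc-disjoint hamiltonian cycles.
\end{introthm}

The lengths are completely unrestricted; for example, they may be distinct primes. A larger constant takes care of all values of~$r$:

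\begin{introcor}
For $r \ge 2$, let $f(r)$ be the largest integer such that every Cartesian product of $r$~directed cycles \textup(of length $\ge 2$\textup) has $f(r)$ pairwise arc-disjoint hamiltonian paths. Then
\[ r - 1500 \le f(r) \le r . \]
The lower bound also holds for hamiltonian cycles.
\end{introcor}

The constants have not been optimized. Our results give nothing new for small~$r$ (they provide three arc-disjoint hamiltonian cycles once $r \ge 899$), and they stop short of a decomposition:

\begin{Ques}
Can every Cartesian product of sufficiently many directed cycles be decomposed into hamiltonian cycles?
\end{Ques}

The proof rests on a doubling construction. From a long hamiltonian cycle in one part of the product, and an arbitrary cycle cover in another part, it produces two hamiltonian cycles of the whole product. The arithmetic obstructions that occur for two factors are removed by using a few arcs in four extra directions, and the same four directions serve any number of doublings at once. Repeated doubling gives $r - O(\log r)$ hamiltonian cycles. A final step, in which each half of the product uses up the arcs that were left over in the other half, removes the logarithm.

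Section~\ref{review} describes earlier work, and Section~\ref{prelim} sets up a language for building cycle covers one layer at a time. Section~\ref{four} is devoted to the four extra directions, and Section~\ref{doubling} to the doubling construction. The results stated above are proved in Section~\ref{many}.

\section{Brief review of related results} \label{review}

We write $\C_n$ for the directed cycle of length~$n$. Trotter and Erd\H{o}s~\cite{TE} determined when $\C_m \cp \C_n$ has a hamiltonian cycle (see also Rankin~\cite{Rankin}), and Keating~\cite{Keating} determined when it has two that are arc-disjoint. The answers are arithmetic: for instance, there is no hamiltonian cycle if $\gcd(m,n) = 1$. For a single cycle, the obstruction disappears when there are more factors. This is the only result of this section that we will use.

\begin{thm}[Curran-Witte {\cite[Thm.~9.1]{CW}}] \label{CW}
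Every Cartesian product of at least three directed cycles \textup(of length $\ge 2$\textup) has a hamiltonian cycle. \qed
\end{thm}

Much more is known when the factors all have the same length. The case of three factors is the subject of Knuth's note~\cite{Knuth}, and a recent preprint treats any number of them:

\begin{thm}[Park {\cite[Thm.~1.1]{ParkTori}}]
If $m \ge 3$ and $r \ge 2$, then the Cartesian product of $r$~copies of~$\C_m$ can be decomposed into hamiltonian cycles. \qed
\end{thm}

That proof lifts cycles through a sequence of $m$-fold cyclic covers, and so it depends on the equality of the lengths. In the undirected setting, every product of cycles has a hamiltonian decomposition~\cite{AS}.

Several of our ingredients are familiar. Following a cycle cover through parallel layers, and reading off its cycles from a return map, is in the spirit of the laminated paths of~\cite{CW}, and return maps are central in~\cite{ParkTori}. The chains of Section~\ref{four} are a three-direction version of the arc-forcing cosets that go back to~\cite{Rankin}. They lie over the standard staircase cycles in a product of two cycles (cf.\ Curran's criterion \cite[Thm.~4.3]{WG}). Merging cycles by means of switches that were reserved in advance is a common technique (see, for example,~\cite{KO}). The generation of an alternating group by short products of $3$-cycles comes from the theory of sliding puzzles~\cite{Wilson, DF}.

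\section{Preliminaries on cycle covers} \label{prelim}

All digraphs are finite and have no loops or parallel arcs, and all paths and cycles are directed. We use the same symbol for a digraph and its vertex set. Maps are composed from right to left.

\begin{definition}
\leavevmode
\begin{enumerate}
\item The \emph{Cartesian product} $X \cp Y$ has vertex set $X \times Y$. It has an arc from $(x,y)$ to $(x',y)$ for each arc $(x,x')$ of~$X$, and an arc from $(x,y)$ to $(x,y')$ for each arc $(y,y')$ of~$Y$. We call these \emph{$X$-arcs} and \emph{$Y$-arcs}, and say that they are \emph{copies} of $(x,x')$ and $(y,y')$.
\item A \emph{cycle cover} of a digraph~$V$ is a permutation~$F$ of the vertices, such that $(v,Fv)$ is an arc for every~$v$. We identify~$F$ with the spanning subdigraph formed by these arcs.
\end{enumerate}
\end{definition}

A digraph is \emph{$k$-regular} if all indegrees and outdegrees are~$k$. By K\H{o}nig's edge-coloring theorem, such a digraph is the union of $k$ arc-disjoint cycle covers.

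\subsection{Programs}

\begin{definition} \label{layer}
A \emph{coloring} of~$V$ is any function $\kappa \colon V \to \Z_2$. A cycle cover~$F$ is \emph{admissible} for~$\kappa$ if $\kappa$ is nonconstant on every cycle of~$F$. In that case, for each $v \in V$, let $k \ge 1$ be minimal with $\kappa(F^k v) = \kappa(v)$, and put
\[ \nu(v) = F^k v, \qquad P_v = (v, Fv, \ldots, F^{k-1}v) . \]
We call~$\nu$ the \emph{successor map}, and call $P_v$ a \emph{path of color~$\kappa(v)$}. The permutation $\lambda = F^{-1}\nu$, which sends~$v$ to the last vertex of~$P_v$, is the \emph{transfer} of~$F$.
\end{definition}

For each $\eps \in \Z_2$, the paths of color~$\eps$ partition the vertices, and their arcs are the arcs of~$F$ whose head has color $\eps + 1$. So paths of different colors have no arc in common. Also, $(\kappa F)\lambda = \kappa$, so the paths of color~$\eps$ end at precisely the vertices where the coloring~$\kappa F$ has the value~$\eps$.

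\begin{definition}
A \emph{program} of length~$t$ at~$\kappa$ is a sequence $(F_1, \ldots, F_t)$ of cycle covers, such that $F_i$ is admissible for~$\kappa_{i-1}$, where $\kappa_0 = \kappa$ and $\kappa_i = \kappa_{i-1}F_i$. It \emph{leads to}~$\kappa_t$, and it is \emph{closed} if $\kappa_t = \kappa$. Its \emph{transfer} is $\lambda_t \cdots \lambda_1$, where $\lambda_i$ is the transfer of~$F_i$ with respect to~$\kappa_{i-1}$.
\end{definition}

The transfer of a closed program preserves each color class. The reason for these definitions is the following observation.

\begin{lem} \label{lift}
Let $(F_1, \ldots, F_M)$ be a closed program at~$\kappa$ with transfer~$\lambda$, and let $K$ be a directed cycle with vertices $y_1, \ldots, y_M$, in order. Then $V \cp K$ has two arc-disjoint cycle covers $G_0$ and~$G_1$, such that:
\begin{enumerate}
\item the only $V$-arcs they use in the layer $V \times \{y_i\}$ are copies of arcs of~$F_i$, and
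\item the cycles of~$G_\eps$ correspond bijectively to the cycles of~$\lambda$ on~$\kappa^{-1}(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the layer $V \times \{y_i\}$, let $G_\eps$ contain the paths of color~$\eps$ that are determined by $\kappa_{i-1}$ and~$F_i$. Put the arc from $(v,y_i)$ to $(v,y_{i+1})$ into $G_{\kappa_i(v)}$, where $y_{M+1} = y_1$. The $K$-arcs of~$G_\eps$ enter each layer at the first vertices of these paths and leave it at their last vertices, so $G_\eps$ is a cycle cover. Every one of its cycles goes around~$K$, and following it once around~$K$ has the effect of applying~$\lambda$.
\end{proof}

\begin{lem} \label{repeat}
If $F$ is admissible for~$\kappa$, with successor map~$\nu$, then $t$~copies of~$F$ form a program at~$\kappa$ that leads to~$\kappa F^t$ and has transfer $F^{-t}\nu^t$. This program is closed and has trivial transfer if, for every cycle of~$F$, the number~$t$ is divisible by the length of the cycle and by its number of vertices of each color.
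\end{lem}

\begin{proof}
The cover~$F$ is admissible for~$\kappa F^t$, with successor map $F^{-t}\nu F^t$. So the formula follows by induction on~$t$. The divisibility conditions imply that $F^t$ and~$\nu^t$ are trivial.
\end{proof}

\begin{lem} \label{switch}
Let $F$ be admissible for~$\kappa$, with transfer~$\lambda$. Suppose $u_1, \ldots, u_k$ are vertices of color $\eps + 1$ that lie on distinct paths $P_{v_1}, \ldots, P_{v_k}$ of color~$\eps$, and let $\theta$ be the cyclic permutation $(u_1 \ \cdots \ u_k)$. If $\theta F$ is a cycle cover, then it is admissible for~$\kappa$, we have $\kappa\theta F = \kappa F$, and the transfer of~$\theta F$ is $\lambda \circ (v_1 \ \cdots \ v_k)$.
\end{lem}

\begin{proof}
We have $\kappa\theta = \kappa$, and $\theta F$ is obtained from~$F$ by redirecting the arc into~$u_i$ so that it goes into~$u_{i+1}$ (with subscripts modulo~$k$). The paths of color $\eps+1$ do not use these arcs. The paths of color~$\eps$ are cut and rejoined, so that the one starting at~$v_i$ now ends at~$\lambda(v_{i+1})$. Thus the arcs of~$\theta F$ whose heads have a given color still form disjoint paths, so no cycle of~$\theta F$ is monochromatic.
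\end{proof}

\subsection{Products of 3-cycles}

\begin{lem} \label{alt}
Let $\mathcal T$ be a set of\/ $3$-cycles on a set of $k \ge 5$ points. If their supports form a connected hypergraph on the entire set, then every $3$-cycle is a product of at most $k^3$ elements of~$\mathcal T$.
\end{lem}

\begin{proof}
The alternating group on a set~$U$ (with $|U| \ge 3$) and a $3$-cycle whose support meets~$U$ generate the alternating group on the union. So $\mathcal T$ generates the alternating group, in which all $3$-cycles are conjugate. Fix $\pi \in \mathcal T$. There are $Q < k^3/3$ three-cycles, so each of them can be reached from~$\pi$ by fewer than~$Q$ conjugations by elements of~$\mathcal T$. The inverse of a $3$-cycle is its square, so this gives a product of at most $3(Q-1) + 1$ elements of~$\mathcal T$.
\end{proof}

\section{Cartesian product of four long directed cycles} \label{four}

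\begin{notation}
A \emph{control torus} is a digraph
\[ D = \C_m \cp \C_p \cp \C_q \cp \C_n, \quad \text{where $m \ge 16$ and $p,q,n \ge m^3$}. \]
We fix such a digraph, and identify its vertex set with $\Z_m \times \Z_p \times \Z_q \times \Z_n$.
\begin{enumerate}
\item The standard generators are $a,b,c,d$, and the coordinates of~$z$ are $z_a,z_b,z_c,z_d$.
\item An \emph{$a$-line} is a coset of~$\langle a \rangle$, and a \emph{$d$-line} is a coset of~$\langle d \rangle$.
\item $T$ is the cycle cover $z \mapsto z + a$.
\item $N = mpqn$, $s = md$, and $o = n/\gcd(m,n)$ is the order of~$s$. Note that $o \ge m^2$.
\item $D$ is \emph{even} if $o$ is even.
\end{enumerate}
\end{notation}

The goal of this section is the following result. It is important that $\Lambda$ is bounded by a fixed power of~$N$.

\begin{prop} \label{control}
There exist a coloring~$\kappa$ of~$D$ and a positive integer $\Lambda \le N^8$, such that:
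\begin{enumerate}
\item \label{c-lines} $\kappa$ is nonconstant on every $a$-line and every $d$-line;
\item \label{c-triples} as $z$ ranges over~$D$, the triple $\bigl(\kappa(z), \kappa(z+s), \kappa(z+2s)\bigr)$ takes all six nonconstant values, and is never constant;
\item \label{c-even} if $D$ is even, then $\kappa\bigl(z + (o/2)s\bigr) = \kappa(z) + 1$ for all~$z$;
\item \label{c-perm} every permutation of~$D$ that preserves~$\kappa$ is the transfer of a closed program of length~$\Lambda$ at~$\kappa$.
\end{enumerate}
\end{prop}

\subsection{Chains}

\begin{lem} \label{stair}
For each $e \in \{c,d\}$, there is a directed cycle $x_0, x_1, \ldots, x_{L-1}$ in~$D$, such that every step is $b$ or~$e$, the length~$L$ is divisible by~$2m$, we have $(x_0,x_1,x_2) = (0, b, b+e)$, and the vertex~$e$ is not on the cycle.
\end{lem}

\begin{proof}
By symmetry, assume $e = c$, and work in $\C_p \cp \C_q$. Let $g = \gcd(p,q)$, and choose $\beta_0, \gamma \in \{1, \ldots, 2m\}$ with $\beta_0 \equiv q/g$ and $\gamma \equiv -p/g \pmod{2m}$. No prime divides all of $\beta_0$, $\gamma$, and~$2m$. So the Chinese Remainder Theorem provides $k \in \{0, \ldots, \gamma - 1\}$, such that $\beta = \beta_0 + 2mk$ is relatively prime to~$\gamma$. Let $L = \beta p + \gamma q$. Then $2m \mid L$. Also, since $\beta \le 4m^2$ and $p,q \ge 16m^2$, we have $2L \le pq$.

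Define $\varphi(i,j) = \gamma q i - \beta p j$ on~$\Z^2$. For each $t \in \Z$, there is a unique point $w_t = (i,j)$ with $i + j = t$ and $0 \le \varphi(w_t) < L$. The difference $w_{t+1} - w_t$ is $(1,0)$ if $\varphi(w_t) < \beta p$, and is $(0,1)$ otherwise. Furthermore, $w_{t+L} = w_t + (\beta p, \gamma q)$. So the image of this sequence in $\Z_p \times \Z_q$ is a closed walk of length~$L$.

If two points differ by $(ip, jq)$, then their values of~$\varphi$ differ by $pq(\gamma i - \beta j)$. Hence, if $w_t$ and~$w_{t'}$ have the same image, then $\gamma i = \beta j$, so $(i,j)$ is a multiple of $(\beta,\gamma)$, and $t \equiv t' \pmod L$. The closed walk is therefore a cycle.

Both kinds of step occur, so we may choose~$t$ such that the step $(1,0)$ from~$w_t$ is followed by the step $(0,1)$. Then $-L < \varphi\bigl(w_t + (0,1)\bigr) < 0$, so this value differs from each $\varphi(w_{t'})$ by a nonzero amount that is less than~$pq$. Hence the image of $w_t + (0,1)$ is not on the cycle. Now translate the image of~$w_t$ to~$0$.
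\end{proof}

\begin{definition}
For each $e \in \{c,d\}$, fix a cycle as in Lemma~\ref{stair}. An \emph{$e$-chain} is a sequence of the form
\[ h_i = h_0 + x_i - ia \qquad (i \in \Z_L), \]
where $h_0 \in D$ is arbitrary. (This is well defined because $m \mid L$.) Its \emph{rotation} is the cyclic permutation $\delta = (h_0 \ h_1 \ \cdots \ h_{L-1})$.
\end{definition}

The vertices of a chain lie on distinct $a$-lines, and there is an arc from $h_i - a$ to~$h_{i+1}$. Hence $\delta T$ is a cycle cover. It has one \emph{long cycle}, which enters the $a$-line of~$h_i$ at~$h_i$, traverses the whole line, and then moves on to~$h_{i+1}$. Its other cycles are $a$-lines. Note that $\delta$ is an odd permutation, because $L$ is even.

\subsection{The coloring}

Let $\Gamma_0$ be the $c$-chain with $h_2 = 7a$, and let $\Gamma_1 = \Gamma_0 - 5a$. These are disjoint subsets of $\langle a,b,c \rangle$. Say that the \emph{base color} of~$z$ is~$0$ if $z_a \in \{0,1,2,3,4\}$, and is~$1$ otherwise. Define $\mu \colon \langle a,b,c \rangle \to \Z_2$ to be $0$ on~$\Gamma_0$, to be $1$ on~$\Gamma_1$, and to be the base color elsewhere.

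\begin{lem} \label{mu}
Let $\eta, \eta' \in \Z_2$. In the subgroup $\langle a,b,c \rangle$:
\begin{enumerate}
\item \label{mu-count} the number of zeros of~$\mu$ on an $a$-line is $5$ or~$6$, and both values occur;
\item \label{mu-c} every $a$-line has a vertex~$u$ with $\mu(u-a) = \mu(u-b) = \mu(u-c) = \eta$;
\item \label{mu-d} there is a vertex~$u$ with $\mu(u-a) = \mu(u-b) = \eta$ and $\mu(u) = \eta'$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{mu-count}) A line that misses~$\Gamma_0$ has $5$~zeros. A line that meets~$\Gamma_0$ in a vertex~$z$ has $5$~zeros if $z_a \in \{0, \ldots, 9\}$, and has~$6$ otherwise. Every value of~$z_a$ occurs on~$\Gamma_0$.

(\ref{mu-c}) Call a vertex \emph{bad} if its base color is~$\eta$, but its value of~$\mu$ is not. Each $a$-line has at most one bad vertex. On the given line, there are at least four vertices~$u$ such that $u$ and $u - a$ have base color~$\eta$, and then so do $u - b$ and $u - c$. At most three of these choices make one of $u - a$, $u - b$, $u - c$ bad.

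(\ref{mu-d}) If $\eta' = \eta$, the same count applies to the vertices $u$, $u - a$, and $u - b$. Otherwise, take $u = 7a$ if $\eta = 1$, and take $u = 2a$ if $\eta = 0$. The only vertices of $\Gamma_0 \cup \Gamma_1$ on the line of~$u$ are $7a$ and~$2a$. The line of $u - b$ misses both chains, because $x_2 - b = c$ is not on the cycle of Lemma~\ref{stair}. So $u - a$ and $u - b$ keep their base color~$\eta$, whereas $\mu(u) = \eta'$.
\end{proof}

Next, choose a cyclic binary word of length~$o$ in which every maximal run of equal letters has length $1$ or~$2$, and both lengths occur. If $o$ is odd, use $0\,01\,01 \cdots 01$. If $o$ is even, use a word of length~$o/2$ followed by its complement, where the first half is $00\,10 \cdots 10$ or $00110\,10 \cdots 10$, according to the parity of~$o/2$. Choose $\chi \colon \Z_n \to \Z_2$ so that $\chi(t), \chi(t+m), \chi(t + 2m), \ldots$ spells this cyclic word on each coset of~$\langle m \rangle$, and define
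\[ \kappa(z) = \mu(z_a,z_b,z_c) + \chi(z_d). \]

Parts (\ref{c-lines}) and~(\ref{c-even}) of Proposition~\ref{control} are clear. For part~(\ref{c-triples}), note that the word has no three consecutive equal letters, that it contains each of $010$, $001$, and~$011$ up to complementation, and that $\mu$ takes both values.

Let
\[ \Omega = 30\,m(m-5)(m-6), \]
so $\Omega \le N$. By Lemmas \ref{repeat} and~\ref{mu}(\ref{mu-count}), the program at~$\kappa$ that consists of $\Omega$~copies of~$T$ is closed and has trivial transfer.

\subsection{Realizing permutations}

We say that a permutation is \emph{realized in time~$t$} if it is the transfer of a closed program at~$\kappa$ whose length is a multiple of~$\Omega$ and is at most~$t$. Times add when permutations are composed.

\begin{lem} \label{gadget}
Let $e \in \{c,d\}$, and suppose $u - a$, $u - b$, and $u - e$ all have color $\eps+1$. Then there is a $3$-cycle on vertices of color~$\eps$, one on each of the $a$-lines through $u - b - e$, $u - b$, and $u - e$, that is realized in time $N^4/4$.
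\end{lem}

\begin{proof}
Take the $e$-chain with $h_0 = u + a - b - e$, so $h_1 = u - e$ and $h_2 = u - a$. The $a$-line of $u - b = h_0 + e - a$ misses the chain. Let $\delta$ be the rotation and let $F = \delta T$. The cycles of~$F$ are unions of $a$-lines, so $F$ is admissible for~$\kappa$.

Let $\theta$ be the $3$-cycle $u - e \mapsto u - b \mapsto u - a \mapsto u - e$. Then $\theta F$ differs from~$F$ only in that
\[ u - b - e \mapsto u - b, \qquad u - a - b \mapsto u - a, \qquad u - a - e \mapsto u - e . \]
These are arcs of~$D$, so $\theta F$ is a cycle cover.

Immediately before $F$ arrives at~$h_1$, it traverses the whole $a$-line of~$h_0$, which has a vertex of color~$\eps$. So the path of color~$\eps$ through~$h_1$ starts on that line, which is the line of $u - b - e$. For the same reason, the path of color~$\eps$ through~$h_2$ starts on the line of $h_1 = u - e$. The one through $u - b$ starts on the line of $u - b$, because this line is a cycle of~$F$. Thus Lemma~\ref{switch} applies: replacing~$F$ with~$\theta F$ does not change the resulting coloring, and it multiplies the transfer on the right by a $3$-cycle~$\pi$ of the required form.

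Let $k_0$ and~$k_1$ be the numbers of vertices of the two colors on the long cycle of~$F$, and let $t = \Omega L k_0 k_1 \le N^4/4$. By Lemma~\ref{repeat}, $t$~copies of~$F$ form a closed program with trivial transfer. Replacing the first copy with~$\theta F$ gives a closed program with transfer~$\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
Only part~(\ref{c-perm}) remains. Fix $\eps \in \Z_2$. Let $\rho$ be the successor map of~$T$ for~$\kappa$. It cyclically permutes the vertices of color~$\eps$ on each $a$-line, and $\rho^\Omega$ is trivial. Let $\mathcal T$ be the set of conjugates $\rho^{-i}\pi\rho^i$, where $0 \le i < \Omega$, and $\pi$ is one of the $3$-cycles on $\kappa^{-1}(\eps)$ that are provided by Lemma~\ref{gadget}.

\medskip\noindent\textbf{Step 1.} \emph{Every element of~$\mathcal T$ is realized in time $N^4/2$.}
Begin with $i$~copies of~$T$, which lead to~$\kappa T^i$ and have transfer $T^{-i}\rho^i$. Continue with the translate by~$-ia$ of the program for~$\pi$, which is closed at~$\kappa T^i$ and has transfer $T^{-i}\pi T^i$. Finish with $\Omega - i$ copies of~$T$, whose transfer is the inverse of $T^{-i}\rho^i$. The total transfer is $\rho^{-i}\pi\rho^i$.

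\medskip\noindent\textbf{Step 2.} \emph{The supports of the elements of~$\mathcal T$ form a connected hypergraph on $\kappa^{-1}(\eps)$.}
Say that two $a$-lines are \emph{linked} if some support meets both. By Lemmas \ref{mu}(\ref{mu-c}) and~\ref{gadget}, every $a$-line is linked to its translates by $b$ and~$c$. For $t \in \Z_n$, apply Lemma~\ref{mu}(\ref{mu-d}) with $\eta = \eps + 1 + \chi(t)$ and $\eta' = \eps + 1 + \chi(t-1)$. This gives $u \in D$ with $u_d = t$, such that $u - a$, $u - b$, and $u - d$ all have color $\eps + 1$. So some line with $z_d = t - 1$ is linked to some line with $z_d = t$. Therefore, any two $a$-lines are joined by a sequence of links.

Since $\mathcal T$ is invariant under conjugation by~$\rho$, it follows that $\rho$ permutes the components of the hypergraph in a single cycle. If an $a$-line has $k$~vertices of color~$\eps$, then $\rho^k$ fixes these vertices, so the number of components divides~$k$. By Lemma~\ref{mu}(\ref{mu-count}), two consecutive integers occur as values of~$k$. So there is only one component.

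\medskip\noindent\textbf{Step 3.} \emph{Some odd permutation of $\kappa^{-1}(\eps)$, extended by the identity, is realized in time~$\Omega$.}
One of the chains $\Gamma_0$ and~$\Gamma_1$ has all of its vertices of color $\eps + 1$. Let $\delta$ be its rotation. Its vertices lie on distinct cycles of~$T$, so Lemma~\ref{switch} shows that the program $(\delta T, T, \ldots, T)$ of length~$\Omega$ is closed, and that its transfer is an $L$-cycle on vertices of color~$\eps$. This is odd, because $L$ is even.

\medskip
A permutation that preserves~$\kappa$ is a product of at most two permutations from Step~3 (one for each color) and at most $N$~monochromatic $3$-cycles. By Steps 1 and~2 and Lemma~\ref{alt}, it is therefore realized in time
\[ 2\Omega + N \cdot N^3 \cdot N^4/2 \le N^8 . \]
Appending blocks of $\Omega$~copies of~$T$ makes the length exactly $\Lambda = \Omega \lfloor N^8/\Omega \rfloor$.
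\end{proof}

\section{Doubling the number of hamiltonian cycles} \label{doubling}

In the following result, there is no restriction on the size of~$X$, and no arithmetic condition on the size of~$Y$.

\begin{prop} \label{double}
Let $D$ be a control torus with $N$~vertices, let $X$ and~$Y$ be digraphs, and let $y^* \in Y$. Assume:
\begin{enumerate}
\item $K_1, \ldots, K_\ell$ are arc-disjoint hamiltonian cycles of~$Y$, and $|Y| \ge \ell N^{17}$;
\item $F_1, \ldots, F_\ell$ are arc-disjoint cycle covers of~$X$, and either $D$ is even or none of them has a cycle of length~$2$;
\item each of $E_1$ and~$E_2$ is a \textup(possibly empty\textup) union of vertex-disjoint cycles of length $\ge 3$ in~$X$, neither shares an arc with any~$F_j$, and $E_1 \cup E_2$ is a connected spanning subdigraph of~$X$.
\end{enumerate}
Then $D \cp X \cp Y$ has $2\ell$ pairwise arc-disjoint hamiltonian cycles, such that:
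\begin{itemize}
\item each of their $Y$-arcs is a copy of an arc of some~$K_j$,
\item each of their $X$-arcs is a copy of an arc of some $F_j$ or~$E_i$, and
\item none of their $D$-arcs has $Y$-coordinate~$y^*$.
\end{itemize}
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{four}, and take $\kappa$ and~$\Lambda$ from Proposition~\ref{control}. Let $V = D \cp X$, and call the sets $D \times \{x\}$ \emph{fibers}. Each function $\tau \colon X \to D$ determines a coloring
\[ \kappa_\tau(z,x) = \kappa\bigl(z + \tau(x)\bigr) \]
of~$V$. We will construct two hamiltonian cycles in $V \cp K_j$ for each~$j$.

\medskip\noindent\textbf{Step 1.} \emph{Building blocks.}
Programs of equal length in the individual fibers can be run simultaneously. The result is a program in~$V$ whose transfer preserves each fiber. We need two kinds.

A \emph{slot} is a closed program of length~$\Lambda$ at~$\kappa_\tau$ that is obtained in this way. By translating Proposition~\ref{control}(\ref{c-perm}) in each fiber, we see that the transfer of a slot can be any permutation that preserves $\kappa_\tau$ and the fibers.

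A \emph{reset} is a program of length~$mn$ that leads from~$\kappa_\tau$ to~$\kappa_{\tau'}$, where $\tau$ and~$\tau'$ are any two functions with values in~$\langle s \rangle$. To construct it, write $\tau'(x) - \tau(x) = ks$ with $0 \le k < n$. In the fiber over~$x$, use $km$~copies of translation by~$d$, and then $(n-k)m$ copies of~$T$. These are admissible by Proposition~\ref{control}(\ref{c-lines}).

We also need cycle covers that move between fibers. If $F$ is a union of vertex-disjoint cycles in~$X$, let
\[ \widehat F(z,x) = \begin{cases} (z, Fx) & \text{if $x$ is on~$F$}, \\ (z + a, x) & \text{otherwise}. \end{cases} \]
Then $\kappa_\tau \widehat F = \kappa_{\tau'}$, where $\tau'(x)$ is $\tau(Fx)$ in the first case, and is $\tau(x) + a$ in the second. By parts (\ref{c-lines})--(\ref{c-even}) of Proposition~\ref{control}, the cover~$\widehat F$ is admissible for~$\kappa_\tau$ if, on each cycle of~$F$, either $\tau$ takes all of the values $0, s, 2s$, or $D$ is even and $\tau$ takes both of the values $0, (o/2)s$. When this holds, any number of copies of~$\widehat F$ form a program at~$\kappa_\tau$.

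\medskip\noindent\textbf{Step 2.} \emph{A closed program for each~$j$.}
Fix~$j$. By hypothesis~(2), there is a function $\tau_0 \colon X \to \langle s \rangle$, such that $\widehat F_j$ is admissible for~$\kappa_{\tau_0}$. For $i = 1,2$, choose $\tau_i \colon X \to \{0,s,2s\}$ so that, on each cycle of~$E_i$, all three values occur and consecutive vertices have different values. (Alternate $0$ and~$s$, and give the last vertex the value~$2s$.) Let
\[ M = |Y| \quad\text{and}\quad B = 3mn + 4\Lambda + 2m \le 5N^8 , \]
so $M > \ell B^2$. Start at the coloring $\kappa_{\tau_0} \widehat F_j^{\,M-B}$, and proceed as follows:
\begin{enumerate}
\item[(a)] a reset to~$\kappa_{\tau_1}$, a slot, one copy of~$\widehat E_1$, a slot, and $m - 1$ more copies of~$\widehat E_1$;
\item[(b)] a reset to~$\kappa_{\tau_2}$, a slot, one copy of~$\widehat E_2$, a slot, and $m - 1$ more copies of~$\widehat E_2$;
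\item[(c)] a reset to~$\kappa_{\tau_0}$;
\item[(d)] $M - B$ copies of~$\widehat F_j$.
\end{enumerate}
Since $ma = 0$, the coloring at the end of (a) or~(b) is given by a function with values in~$\langle s \rangle$, so all of the resets exist. This is a closed program of length~$M$, no matter which permutations are used in the four slots. Parts (a)--(c) have total length~$B$.

\medskip\noindent\textbf{Step 3.} \emph{Choosing the slots.}
Let $G_0$ and~$G_1$ be the cycle covers of $V \cp K_j$ that are provided by Lemma~\ref{lift}, and choose the slots to minimize their total number of cycles. We claim that each $G_\eps$ is then a hamiltonian cycle.

Consider one slot, with transfer~$\pi$, and two vertices $v$ and~$v'$ of color~$\eps$ in the same fiber at the start of that slot. Suppose the arcs of~$G_\eps$ that enter the slot at $v$ and~$v'$ lie on different cycles. Replacing~$\pi$ with $\pi \circ (v \ v')$ multiplies the total transfer (read from this slot onward) by a transposition of points in two different cycles. This merges these two cycles and leaves the others unchanged, which contradicts minimality. So, in each slot, a single cycle of~$G_\eps$ covers all of the vertices over any given $x \in X$.

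Denote this cycle by $Q_i(x)$ for the slot just before the first copy of~$\widehat E_i$, and by $Q_i'(x)$ for the slot just after it. If $x$ is not on~$E_i$, then $Q_i(x) = Q_i'(x)$. Now let $x,x',x''$ be consecutive vertices of a cycle of~$E_i$. The value $\tau_i(x')$ differs from both $\tau_i(x)$ and $\tau_i(x'')$, so Proposition~\ref{control}(\ref{c-triples}) has two consequences for the coloring~$\kappa_{\tau_i}$.
\begin{itemize}
\item For some~$z$, both $(z,x)$ and $(z,x')$ have color~$\eps$. The transfer of~$\widehat E_i$ then fixes $(z,x)$, so $Q_i(x) = Q_i'(x)$.
\item For some~$z$, the vertices $(z,x)$, $(z,x')$, $(z,x'')$ have colors $\eps$, $\eps+1$, $\eps$. The transfer then sends $(z,x)$ to $(z,x')$, so $Q_i(x) = Q_i'(x')$.
\end{itemize}
Hence $Q_i = Q_i'$, and this function is constant on each cycle of~$E_i$.

The remaining copies of~$\widehat E_1$ only move between fibers that lie over the same cycle of~$E_1$, and a reset preserves fibers. Therefore $Q_2 = Q_1$. So $Q_1$ is constant along both $E_1$ and~$E_2$, and is thus constant on~$X$. Every cycle of~$G_\eps$ passes through the first slot, so this proves the claim.

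\medskip\noindent\textbf{Step 4.} \emph{Making the pairs arc-disjoint.}
Choose pairwise vertex-disjoint paths $I_j \subseteq K_j$, each with $B$~vertices, that do not contain~$y^*$. This can be done greedily: at each stage, at most $\ell B$ vertices are forbidden, each of them rules out at most~$B$ starting points, and $\ell B^2 < M$. Number the vertices of~$K_j$ so that parts (a)--(c) of the $j$th program take place in the layers over~$I_j$.

The only $Y$-arcs of the $j$th pair are copies of arcs of~$K_j$. Over a vertex $y \notin I_j$, its other arcs are copies of arcs of~$F_j$. Over a vertex $y \in I_j$, its other arcs are $D$-arcs or copies of arcs of $E_1 \cup E_2$. Since each~$y$ is in at most one~$I_j$, and $y^*$ is in none, the $2\ell$ cycles are arc-disjoint and have the stated properties.
\end{proof}

\section{Cartesian product of many directed cycles} \label{many}

In this section, every directed cycle has length at least two. Note that a product of directed cycles contains a cycle of length~$2$ only if one of the factors has length~$2$.

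\begin{lem} \label{fortyfive}
Let $Z$ be a Cartesian product of\/ $45$ directed cycles.
\begin{enumerate}
\item \label{ff-D} $Z$ has a spanning subdigraph~$D$ that is a control torus. If some factor of~$Z$ has length~$2$, then $D$ can be chosen to be even.
\item \label{ff-size} If $Y$ is a product of $k \ge 800$ directed cycles, each of which is at least as long as every factor of~$Z$, then $|Y| \ge k\,|Z|^{17}$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{ff-D}) Among the nine shortest factors, take four whose lengths have the smallest $2$-adic valuations, and let $m$ be the product of their lengths. Divide the $36$ longest factors into three groups of twelve, and add the five unused factors to the last group. Let $p,q,n$ be the products of the lengths in these three groups. Then $m \ge 16$ and $p,q,n \ge m^3$. By Theorem~\ref{CW}, the product of each of the four groups has a hamiltonian cycle, and we let $D$ be the product of these four cycles. If some factor has length~$2$, then one of the nine shortest has even length. So the $2$-adic valuation of~$n$ exceeds that of~$m$, which means that $D$ is even.

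(\ref{ff-size}) If $w$ is the greatest length of a factor of~$Z$, then $|Y| \ge w^k \ge 2^{k - 765} w^{765} \ge k\,|Z|^{17}$.
\end{proof}

\begin{prop} \label{weak}
If $\ell \ge 1$ and $r \ge \ell + 800 + 48\lceil \log_2 \ell \rceil$, then every Cartesian product of $r$~directed cycles has $\ell$ pairwise arc-disjoint hamiltonian cycles.
\end{prop}

\begin{proof}
We use induction on~$\ell$. The case $\ell = 1$ is Theorem~\ref{CW}. For $\ell \ge 2$, let
\[ \ell' = \lceil \ell/2 \rceil \quad\text{and}\quad k = \ell' + 800 + 48\lceil \log_2 \ell' \rceil . \]
Since $\lceil \log_2 \ell' \rceil = \lceil \log_2 \ell \rceil - 1$, we have
\[ r - k - 45 \ge \ell - \ell' + 3 \ge \ell' + 2 \ge 3 . \]
Write the product as $Z \cp X \cp Y$, where $Z$ consists of the $45$ shortest factors, and $Y$ consists of the $k$~longest. By induction, $Y$ has $\ell'$ arc-disjoint hamiltonian cycles. By Theorem~\ref{CW}, $X$ has a hamiltonian cycle~$E_1$. The remaining arcs of~$X$ form a regular digraph of degree at least $\ell' + 1$, so they contain $\ell'$ arc-disjoint cycle covers. Take $D \subseteq Z$ from Lemma~\ref{fortyfive}. If $X$ has a cycle of length~$2$, then some factor of~$Z$ has length~$2$, so $D$ is even. Thus Proposition~\ref{double} (with $E_2$ empty) provides $2\ell' \ge \ell$ arc-disjoint hamiltonian cycles.
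\end{proof}

Each stage of this induction abandons some arcs. We now recover them, by applying Proposition~\ref{double} in two directions at once.

\begin{thm} \label{main}
If $C_1, \ldots, C_r$ are directed cycles \textup(of length $\ge 2$\textup), and $r \ge 6000$, then $C_1 \cp \cdots \cp C_r$ has $r - 13$ pairwise arc-disjoint hamiltonian cycles.
\end{thm}

\begin{proof}
If exactly one factor has length~$2$, then we use Theorem~\ref{CW} to replace it and two other factors with a hamiltonian cycle of their product. This reduces~$r$ by two. It therefore suffices to find $r - 11$ cycles under the assumptions that $r \ge 5998$ and that the number of factors of length~$2$ is not~$1$.

Divide the $90$ shortest factors into two products $Z_1$ and~$Z_2$ of $45$~factors each. If there are factors of length~$2$, put at least one of them into each~$Z_i$. Let $D_i \subseteq Z_i$ be a control torus from Lemma~\ref{fortyfive}; both are even if any factor has length~$2$. Divide the other factors into two products $Y_1$ and~$Y_2$, each with at least
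\[ k = \lfloor (r - 90)/2 \rfloor \ge 2954 \]
factors, and fix vertices $y_i^* \in Y_i$. Let
\[ \ell_1 = \lceil k/2 \rceil + 20 \quad\text{and}\quad \ell_2 = \lfloor k/2 \rfloor + 20 . \]
We have $\ell_i + 1 \le k/2 + 22 \le k$, and $822 + 48\lceil \log_2 k \rceil \le k/2$ for $k \ge 2954$. So Proposition~\ref{weak} provides $\ell_i + 1$ arc-disjoint hamiltonian cycles
\[ H_i, \ K_{i,1}, \ \ldots, \ K_{i,\ell_i} \]
in~$Y_i$.

We apply Proposition~\ref{double} with $D = D_1$, $X = Y_2 \cp Z_2$, $Y = Y_1$, $y^* = y_1^*$, and the cycles $K_{1,1}, \ldots, K_{1,\ell_1}$. The required bound on~$|Y_1|$ is Lemma~\ref{fortyfive}(\ref{ff-size}). The other data are chosen as follows.
\begin{itemize}
\item The arcs of~$Y_2$ that are not on $H_2$ or any~$K_{2,j}$ form a regular digraph of degree at least $k - \ell_2 - 1 = \ell_1 - 41$. The arcs of~$Z_2$ that are not in~$D_2$ form a $41$-regular digraph. So the copies of all of these arcs contain $\ell_1$ arc-disjoint cycle covers $F_1, \ldots, F_{\ell_1}$ of~$X$. If any of them has a cycle of length~$2$, then $D_1$ is even.
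\item $E_1$ is the union of all of the copies of~$H_2$ in~$X$.
\item $E_2$ is a hamiltonian cycle of $\{y_2^*\} \times D_2$, which exists by Theorem~\ref{CW}.
\end{itemize}
Clearly $E_1 \cup E_2$ is connected and spans~$X$, and it shares no arc with any~$F_j$. We obtain $2\ell_1$ arc-disjoint hamiltonian cycles of $C_1 \cp \cdots \cp C_r$, whose arcs satisfy the following restrictions:
\begin{enumerate}
\item every $Y_1$-arc is a copy of an arc of some~$K_{1,j}$;
\item no $Y_2$-arc is a copy of an arc of any~$K_{2,j}$;
\item every $Z_1$-arc is a copy of an arc of~$D_1$, and its $Y_1$-coordinate is not~$y_1^*$;
\item every $Z_2$-arc that is a copy of an arc of~$D_2$ has $Y_2$-coordinate~$y_2^*$.
\end{enumerate}

Interchanging the subscripts $1$ and~$2$ gives a second family, of $2\ell_2$ arc-disjoint hamiltonian cycles. Restrictions (1) and~(2) show that the two families share no $Y_1$-arc or $Y_2$-arc. Restrictions (3) and~(4) show that they share no $Z_1$-arc or $Z_2$-arc. The total number of cycles is
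\[ 2(\ell_1 + \ell_2) = 2k + 80 \ge r - 11 . \qedhere \]
\end{proof}

\begin{cor} \label{allr}
For $r \ge 2$, let $f(r)$ be the largest integer such that every Cartesian product of $r$~directed cycles \textup(of length $\ge 2$\textup) has $f(r)$ pairwise arc-disjoint hamiltonian paths. Then
\[ r - 1500 \le f(r) \le r . \]
The lower bound also holds for hamiltonian cycles.
\end{cor}

\begin{proof}
For $r \ge 6000$, the cycles are provided by Theorem~\ref{main}. For $1500 < r < 6000$, apply Proposition~\ref{weak} with $\ell = r - 1500$, noting that $800 + 48 \cdot 13 \le 1500$. For smaller~$r$, the lower bound is vacuous. Deleting an arc from each cycle gives the paths.

For the upper bound, note that the product has $v \ge 2^r > r + 1$ vertices and $rv$~arcs. So it cannot contain the $(r+1)(v-1) > rv$ arcs of $r + 1$ arc-disjoint hamiltonian paths.
\end{proof}

\end{document}
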